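# A short proof that the Forni subspace is flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila, Eskin and Möller proved that the Forni subspace over an affine invariant submanifold is flat and orthogonal to the tangent space. We give a short proof of this theorem and of its version for arbitrary ergodic $SL(2,\mathbb R)$-invariant measures. The only result we use on the Kontsevich–Zorich spectrum is Forni's inequality $\lambda_2<1$.

## 1. Introduction

Let $G=SL(2,\mathbb R)$, and let $\nu$ be an ergodic $G$-invariant probability measure on a stratum $\mathcal H_1(\kappa)$ of unit-area Abelian differentials $x=(M,\omega)$. Let $\Sigma$ be the zero set of $\omega$ (a marked point in genus one), and let $p:H^1(M,\Sigma;\mathbb R)\to H^1(M;\mathbb R)$ be the natural map.

The *Forni subspace* $F(x)\subset H^1(M;\mathbb R)$ is the fibre of the maximal $G$-invariant subbundle on which the Kontsevich–Zorich cocycle preserves the Hodge norm. The measure $\nu$ is *affine* if the cone $\mathcal N$ over its support is modelled in period coordinates on a subspace $T_{\mathbb R}\mathcal N\otimes\mathbb C$, and $\nu$ is induced by Lebesgue measure on this subspace.

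**Theorem A** ([AEM, Theorem 1.3]). *Let $\nu$ be affine.*

*(a) Outside a null set, $F$ is locally constant on $\mathcal N$, and it defines a flat subbundle of the Hodge bundle over $\mathcal N$.*

*(b) For almost every $x$, the space $p(T_{\mathbb R}\mathcal N)$ is orthogonal to $F(x)$ for the Hodge inner product.*

*(c) The same holds for the intersection form.*

We deduce this from a statement about arbitrary $\nu$. It contains [AEM, Theorem 7.2], the form of the result used in the measure classification of Eskin and Mirzakhani [EM]. We do not use that classification.

**Theorem B.** *For any ergodic $G$-invariant probability measure $\nu$, there is a relatively open set $\Psi\subset\operatorname{supp}\nu$ of full measure on which $F$, together with its Hodge inner product, is locally constant. If $x\in\Psi$ and $y\in\operatorname{supp}\nu$ is close enough to $x$, then the real and imaginary parts of $p(y)$, and hence of $p(y-x)$, are orthogonal to $F(x)$ for the intersection form and for the Hodge inner product at $x$.*

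For completeness, §5 also proves the two corollaries drawn in [AEM].

**Corollary C** ([AEM, Theorems 1.4 and 1.5]). *If $\nu$ is affine, then $p(T_{\mathbb R}\mathcal N)$ is symplectic, and every flat subbundle of the Hodge bundle over $\mathcal N$ has a flat complement.*

### Previous work

The only earlier proof of Theorems A and B that I know is the original one [AEM]. It has four stages.

1. A real-analytic envelope of $\nu$ is constructed. The envelope and the level sets of $F$ are shown to be affine, by adapting an argument of Avila and Gouëzel [AG].
2. Isometric holonomies of $F$ are constructed along stable and unstable leaves.
3. The holonomies are computed by Taylor expansion in Lyapunov coordinates. This uses the theorem that invariant subbundles of $F^\perp$ are symplectic and have a nonzero exponent ([FMZ], [EM, Appendix A]).
4. A vector is transported around a loop of four stable and unstable segments.

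Filip [Fi] later proved that invariant subbundles over affine manifolds are polynomial, and Baron [Ba] extended this to products of strata. Eskin, Filip and Wright [EFW] computed the algebraic hull of the cocycle, building on both [Fi] and [AEM].

### What is new

The contribution of this paper is the proof. We write $F$ as the real part of the space $W$ of classes that stay holomorphic along the whole $G$-orbit, and we show that $W$ has zero derivative.

Modulo the tautological plane, this derivative is an equivariant map between two cocycles. The exponents of the source come in pairs $\lambda\pm1$, while those of the target lie in $(-1,1)$. This forces the map to vanish (Lemma 2). The remaining tautological component is then removed by differentiating the identity $\langle\alpha,d\alpha\rangle=0$ for a section $\alpha$ of $W$.

The proof needs no holonomies, no estimates on Taylor coefficients and no linearity theorem. It also needs no structure theory, either for real-analytic sets or for the Kontsevich–Zorich cocycle.

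Several ideas are borrowed. Lemma 1 is known in another form [FMZ], and we give a direct proof. The splitting in Lemma 2(i) follows the treatment of tangent bundles in [AG, §4]. From [AEM] come the ideas of enclosing the support in an analytic manifold and of finishing with an integrability condition. Formula (5) below is the infinitesimal form of their holonomy formula.

## 2. Notation and standard facts

We work on the stratum $\widetilde{\mathcal H}$ of marked surfaces, with all objects equivariant under the mapping class group $\Gamma$. Then
$$V=H^1(M,\Sigma;\mathbb R),\qquad H=H^1(M;\mathbb R)$$
are fixed vector spaces, and Gauss–Manin transport is the identity. The intersection form $\langle\cdot,\cdot\rangle$ is extended complex bilinearly and pulled back to $V$ by $p$.

We write the period coordinates $[\omega]=a+ib$ of $x$ as $a\otimes e_1+b\otimes e_2\in V\otimes\mathbb R^2$. An element $g\in GL^+(2,\mathbb R)$ acts in these coordinates by $1\otimes g$. The area of $x$ is $\langle a,b\rangle>0$. Put
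$$P(x)=\mathbb Ra+\mathbb Rb,\qquad V_0(x)=\{s\in V:\langle s,a\rangle=\langle s,b\rangle=0\},\qquad H_0(x)=p(V_0(x)).$$
We identify the tautological plane $P$ with $p(P)$. Thus $V=P\oplus V_0$ and $H=P\oplus H_0$.

**Hodge theory.** The subspace $H^{1,0}(x)\subset H_{\mathbb C}$ is isotropic and contains $a+ib$. It depends real-analytically on $x$, and holomorphically on the point of each Teichmüller disc $SO(2)\backslash G$. The Hermitian form $h(\alpha,\beta)=\frac i2\langle\alpha,\bar\beta\rangle$ is positive definite on $H^{1,0}(x)$ and negative definite on $H^{0,1}(x)$, and these two spaces are $h$-orthogonal. The Hodge inner product is given, for $v\in H$ and $\alpha\in H^{1,0}(x)$, by
$$(v,\operatorname{Re}\alpha)_x=\langle v,\operatorname{Im}\alpha\rangle,\qquad\text{so that}\qquad \|\operatorname{Re}\alpha\|_x^2=h(\alpha,\alpha).\tag{1}$$

**Cocycles.** A *cocycle* is a measurable normed vector bundle over $\nu$, of finite rank, with a linear lift of the $G$-action whose operator norms are uniformly bounded on compact subsets of $G$. We use three basic examples:

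- $\mathbb R^2$ with the standard action;
- $H$ with the Hodge norm;
- $V$ with the norm $\sup_\gamma |s(\gamma)|/|\int_\gamma\omega|$ of [AGY, §2.2], where $\gamma$ runs over saddle connections.

In each case $g$ acts with norm at most $\|g\|$.

Let $g_t=\operatorname{diag}(e^t,e^{-t})$. This flow is ergodic for $\nu$ by the Mautner phenomenon. Oseledets' theorem splits every cocycle almost everywhere into Lyapunov subspaces, $A=\bigoplus_\lambda A^\lambda$. (To avoid orbifold points, apply it on a finite cover. The splitting is canonical, hence $\Gamma$-equivariant.) We recall a standard consequence.

**(O)** *A measurable equivariant linear map $\Phi:A\to B$ sends $A^\lambda$ into $B^\lambda$. In particular, an invariant subbundle is the sum of its intersections with the Lyapunov subspaces.*

Indeed, by Poincaré recurrence, $\|\Phi_{g_tx}\|$ is bounded along a sequence $t\to+\infty$ and along a sequence $t\to-\infty$. For $s\in A^\lambda$, the first sequence excludes components of $\Phi s$ with exponent greater than $\lambda$. The second excludes those with exponent less than $\lambda$.

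Call a cocycle *slow* if all its exponents lie in the open interval $(-1,1)$.

**Forni's gap** [Fo, Corollary 2.2]. *For every ergodic $g_t$-invariant probability measure, the exponents of $H$ satisfy $\lambda_2<\lambda_1=1$.*

The spectrum of $H$ is symmetric and $P$ carries the exponents $\pm1$, so $H_0$ is slow. The group $\Gamma$ acts on $\ker p$ through a finite group, so $\ker p$ has only the exponent $0$. Applying (O) to $p$ shows that $V_0$ is slow too.

## 3. Three lemmas

### The Forni subspace

Define
$$W(x)=\bigcap_{g\in G}H^{1,0}(gx).$$
This space is constant along $GL^+(2,\mathbb R)$-orbits. Each $H^{1,0}(g_tx)$ is isotropic and contains $e^ta+ie^{-t}b$. Therefore
$$\langle W,W\rangle=0,\qquad\langle W,a\rangle=\langle W,b\rangle=0.\tag{2}$$

**Lemma 1.** *For $v\in H$, the norm $\|v\|_{gx}$ is independent of $g\in G$ if and only if $v\in\operatorname{Re}W(x)$.*

*Proof.* The "if" direction follows from (1). Conversely, suppose $\|v\|_{gx}=1$ for all $g$. Parametrize the Teichmüller disc by $\tau$ in the unit disc, with $x$ at $0$. Write $v=\operatorname{Re}\alpha_\tau$ with $\alpha_\tau\in H^{1,0}_\tau$, so that $h(\alpha_\tau,\alpha_\tau)=1$.

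The spaces $H^{1,0}_\tau$ and $H^{0,1}_0$ are complementary, because $h$ is positive on one and negative on the other. So there is a unique $\beta_\tau\in H^{0,1}_0$ with $\eta_\tau:=\alpha_0+\beta_\tau\in H^{1,0}_\tau$. It is holomorphic in $\tau$, and $\beta_0=0$. The function
$$f(\tau)=h(\eta_\tau,2v)=h(\eta_\tau,\alpha_\tau)$$
is therefore holomorphic, with $f(0)=1$. By Cauchy–Schwarz in $H^{1,0}_\tau$,
$$|f(\tau)|^2\le h(\eta_\tau,\eta_\tau)=1+h(\beta_\tau,\beta_\tau)\le1.$$
The maximum principle gives $f\equiv1$, hence $\beta_\tau\equiv0$. Thus $\alpha_0\in W(x)$. ∎

So $\operatorname{Re}W$ is an invariant isometric subbundle. Any other measurable one lies in it almost everywhere, by Fubini's theorem, continuity in $g$, and Lemma 1. Hence
$$F=\operatorname{Re}W.$$

### A vanishing lemma

**Lemma 2.** *Let $A$ and $B$ be slow cocycles, and let $E\subset A\otimes\mathbb R^2$ be a $G$-invariant measurable subbundle. Then, almost everywhere:*

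*(i) $E=L\otimes\mathbb R^2$ for an invariant subbundle $L\subset A$;*

*(ii) every measurable $G$-equivariant linear map $\Phi:E\to B$ is zero.*

*Proof.* (i) The Lyapunov subspaces of $A\otimes\mathbb R^2$ are the spaces $A^\lambda\otimes e_1$, with exponent $\lambda+1>0$, and the spaces $A^\lambda\otimes e_2$, with exponent $\lambda-1<0$. By (O), there are $L_1,L_2\subset A$ with
$$E=(L_1\otimes e_1)\oplus(L_2\otimes e_2).$$
Let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $s\in L_2(x)$. Then $u(s\otimes e_2)=us\otimes(e_1+e_2)$ lies in $E(ux)$. By the splitting at $ux$, so does $us\otimes e_1$. Applying $u^{-1}$ gives $s\in L_1(x)$. Thus $L_2\subset L_1$, and the transpose of $u$ gives $L_1\subset L_2$. The bundle $L=L_1=L_2$ is invariant because $E$ is.

(ii) Part (i) also applies to $\ker\Phi$, so $\ker\Phi=K\otimes\mathbb R^2$ with $K\subset L$. Let $s\in L^\lambda$. By (O),
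$$\Phi(s\otimes e_1)\in B^{\lambda+1},\qquad\Phi(s\otimes e_2)\in B^{\lambda-1}.$$
The numbers $\lambda\pm1$ cannot both lie in $(-1,1)$, so one of these two vectors is zero. In either case $s\in K$. The spaces $L^\lambda$ span $L$, so $K=L$. ∎

### Differentiating along the support

Let $S\subset\widetilde{\mathcal H}$ be the preimage of the cone over $\operatorname{supp}\nu$. It is invariant under $GL^+(2,\mathbb R)\times\Gamma$. On $S$, "almost every" refers to the lift of $\nu$ times Lebesgue measure on the scale. Every nonempty relatively open subset of $S$ has positive measure. From now on, "analytic" means real-analytic.

**Lemma 3.** *There is an invariant, relatively open set $S^\circ\subset S$ of full measure, on which $\dim W$ is constant, with the following property. Each $x\in S^\circ$ has a neighbourhood in $S$ contained in an analytic submanifold $Y\subset\widetilde{\mathcal H}$ such that:*

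*(i) an analytic function on $Y$ that vanishes on $S$ near $x$ vanishes on $Y$ near $x$;*

*(ii) near $x$, the map $W|_S$ extends to an analytic map from $Y$ to a Grassmannian of $H_{\mathbb C}$.*

*The germs at $x$ of $Y$ and of the extension are unique.*

When $S$ is a manifold, as in Theorem A, one takes $Y=S$ and (i) is trivial.

*Proof.* For $x\in S$, let $d(x)$ be the least dimension of an analytic submanifold containing a neighbourhood of $x$ in $S$. Let $S_1$ be the set where $d$ attains its minimum. It is open in $S$, since a submanifold that works for $x$ works for nearby points.

Take $x\in S_1$, a submanifold $Y$ of dimension $d(x)$, and an analytic function $f:Y\to\mathbb R$ vanishing on a relatively open set $U\subset S$ with $x\in U\subset Y$. Then $df=0$ at each $y\in U$. Otherwise $\{f=0\}$ would be, near $y$, a submanifold of smaller dimension containing a neighbourhood of $y$ in $S$. By induction, all partial derivatives of $f$ in a chart of $Y$ around $x$ vanish on $U$. This proves (i).

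Let $r$ be the minimum of $\dim W$ on $S$, and let $S_2$ be the set where it is attained. The space $W(y)$ is defined by a family of linear equations whose coefficients are analytic in $y\in\widetilde{\mathcal H}$. Given $x\in S_2$, choose $\dim H-r$ of these equations that are independent at $x$. For $y$ near $x$, they define an $r$-dimensional space $W'(y)\supset W(y)$ that depends analytically on $y$. If $y\in S$, then $W'(y)=W(y)$ by minimality of $r$. So $S_2$ is open in $S$, and (ii) holds on it.

Both $S_1$ and $S_2$ are nonempty, open and invariant, so they have full measure by ergodicity. Put $S^\circ=S_1\cap S_2$. Uniqueness follows from (i): two choices of $Y$ satisfy each other's local equations, and two extensions that agree on $S$ agree on $Y$ near $x$. ∎

## 4. Proofs of Theorems A and B

For $x\in S^\circ$, let $T_x=T_xY\subset V\otimes\mathbb R^2$. In Steps 1 and 2, $W$ also denotes its analytic extension to $Y$. Its differential is the map
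$$dW_x:T_x\to\operatorname{Hom}_{\mathbb C}\bigl(W(x),H_{\mathbb C}/W(x)\bigr),\qquad dW_x(\xi)\,\alpha(x)=\partial_\xi\alpha \bmod W(x),$$
where $\alpha$ is any local analytic section of $W$ over $Y$.

Both $T_x$ and $dW_x$ are continuous on $S^\circ$. By the uniqueness in Lemma 3, they are $\Gamma$-equivariant and satisfy
$$T_{gx}=(1\otimes g)T_x,\qquad dW_{gx}\circ(1\otimes g)=dW_x\qquad\text{for } g\in GL^+(2,\mathbb R).$$
The $GL^+(2,\mathbb R)$-orbit of $x$ lies in $S$ and has tangent space $P\otimes\mathbb R^2$. Hence
$$T_x=(P\otimes\mathbb R^2)\oplus E_x,\qquad\text{where } E_x=T_x\cap(V_0\otimes\mathbb R^2).$$
Since $W$ is constant on orbits, $dW_x$ vanishes on the first summand. We show that it vanishes on the second.

**Step 1: the derivative is tautological.** By (2), $W\subset(H_0)_{\mathbb C}$. Consider the cocycle
$$B=\operatorname{Hom}_{\mathbb C}\bigl(W,\ H_{\mathbb C}/(W\oplus P_{\mathbb C})\bigr)=\operatorname{Hom}_{\mathbb C}\bigl(W,\ (H_0)_{\mathbb C}/W\bigr),$$
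with the operator norm. Since $G$ acts isometrically on $W$, the norm of $g_t$ on $B$ is at most its norm on $H_0$, for every $t\in\mathbb R$. So $B$ is slow.

Apply Lemma 2 with $A=V_0$ to the map $E\to B$ induced by $dW$. At almost every $x$ we get
$$E_x=L_x\otimes\mathbb R^2\quad\text{for some } L_x\subset V_0(x),\tag{3}$$
and, for every local section $\alpha$ of $W$,
$$\partial_\xi\alpha\in W(x)\oplus\mathbb Ca\oplus\mathbb Cb\qquad\text{for all }\xi\in T_x.\tag{4}$$
By continuity, (4) holds at every point of $S^\circ$.

**Step 2: the tautological part vanishes.** Fix $x\in S^\circ$ satisfying (3), and a local analytic section $\alpha$ of $W$. By (2) and (4), the identities
$$\langle\alpha,a\rangle=0,\qquad\langle\alpha,b\rangle=0,\qquad\langle\alpha,d\alpha\rangle=0$$
hold at all points of $S$ near $x$. By Lemma 3(i) they hold on $Y$ near $x$, so we may differentiate them.

Let $s\in L_x$, and put $\xi_1=s\otimes e_1$ and $\xi_2=s\otimes e_2$. Then $\partial_{\xi_1}(a,b)=(s,0)$ and $\partial_{\xi_2}(a,b)=(0,s)$. Differentiating the first two identities at $x$ gives
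$$\langle\partial_{\xi_1}\alpha,a\rangle=\langle\partial_{\xi_2}\alpha,b\rangle=-\langle\alpha,s\rangle,\qquad\langle\partial_{\xi_1}\alpha,b\rangle=\langle\partial_{\xi_2}\alpha,a\rangle=0.$$
These equations determine the coefficients of $a$ and $b$ in (4). With $c=\langle\alpha,s\rangle/\langle a,b\rangle$, they give
$$\partial_{\xi_1}\alpha\equiv c\,b,\qquad\partial_{\xi_2}\alpha\equiv-c\,a\pmod{W(x)}.\tag{5}$$
The exterior derivative of the 1-form $\langle\alpha,d\alpha\rangle$ takes the value $2\langle\partial_{\xi_1}\alpha,\partial_{\xi_2}\alpha\rangle$ on $(\xi_1,\xi_2)$. So the third identity, with (5) and (2), yields
$$0=\langle\partial_{\xi_1}\alpha,\partial_{\xi_2}\alpha\rangle=\langle cb,-ca\rangle=c^2\langle a,b\rangle.$$
Hence $c=0$, and (5) says that $dW_x(\xi_1)=dW_x(\xi_2)=0$. By (3), $dW_x=0$.

**Proof of Theorem B.** We have shown that $dW=0$ almost everywhere, hence on all of $S^\circ$ by continuity. By Lemma 3(i), $dW=0$ on $Y$ near each $x\in S^\circ$. So $W(y)=W(x)$ for all $y\in S$ near $x$. By (1), the space $W$ determines both $F=\operatorname{Re}W$ and its Hodge inner product, so these are locally constant too.

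Let $v$ be the real or imaginary part of $p(y)$ for such a $y$, and let $\alpha\in W(x)=W(y)$. By (2) at $y$, we have $\langle v,\alpha\rangle=0$. The real and imaginary parts of this equation are, by (1),
$$\langle v,\operatorname{Re}\alpha\rangle=0\qquad\text{and}\qquad(v,\operatorname{Re}\alpha)_x=0.$$
So $v$ is orthogonal to $F(x)$ for both forms. Take $\Psi$ to be the image in $\mathcal H_1(\kappa)$ of the unit-area part of $S^\circ$. ∎

**Proof of Theorem A.** For (b) and (c), apply the last paragraph to $y=x$ and to $y=x+s$, where $s\in T_{\mathbb R}\mathcal N$ is small, and subtract.

For (a), it remains to extend $F$ flatly across the null set. Let $Z$ be a connected component of the lift of $\mathcal N$ to $\widetilde{\mathcal H}$, or a connected sheet of it if $\mathcal N$ is only immersed. Pick $x\in Z\cap S^\circ$. For each $g$, the condition $W(x)\subset H^{1,0}(gy)$ is a system of analytic equations in $y\in Z$. It holds near $x$, hence on all of $Z$.

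Thus $W(x)\subset W(y)$ for every $y\in Z$, with equality on $Z\cap S^\circ$ because the dimensions agree. So $W$ equals a single subspace $W_Z$ almost everywhere on $Z$. The assignment $Z\mapsto W_Z$ is $\Gamma$-equivariant. The spaces $\operatorname{Re}W_Z$ therefore form a flat subbundle over $\mathcal N$ that agrees with $F$ almost everywhere. By (1), its Hodge inner product is flat as well. ∎

## 5. The corollaries

Corollary C needs one more fact, which is not used above. It is due to Eskin and Mirzakhani [EM, Theorems A.4 and A.5], following [Fo] and [FMZ]. We include a short proof.

**Lemma 4.** *An invariant isotropic subbundle $I\subset H$ lies in $F$ almost everywhere.*

*Proof.* The Hodge inner product of $gx$ on $I(gx)=I(x)$ induces an inner product on $I(x)^*$. Let $R(g,x)$ be its Gram matrix in a basis that is orthonormal for $g=1$. Then $\log\det R(g,x)$ is an additive cocycle, bounded in $x$ for each $g$. So $g\mapsto\int\log\det R(g,x)\,d\nu$ is a homomorphism $G\to\mathbb R$, and is therefore zero.

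Next we show that $\operatorname{tr}R(\cdot,x)$ is superharmonic on the Teichmüller disc. Choose a real Lagrangian subspace $\Lambda\supset I(x)$, and let $\ell\in\Lambda^*$. Since $H^{1,0}_\tau\cap\Lambda_{\mathbb C}=0$, there is a unique $\eta_\tau\in H^{1,0}_\tau$ with $\langle v,\eta_\tau\rangle=i\ell(v)$ for all $v\in\Lambda$. It is holomorphic in $\tau$.

Taking real and imaginary parts shows that $\operatorname{Re}\eta_\tau\in\Lambda$ and that $(v,\operatorname{Re}\eta_\tau)_\tau=\ell(v)$ on $\Lambda$. So $\|\ell\|_\tau^2=\ell(\operatorname{Re}\eta_\tau)$ is harmonic. The squared norm of a functional on $I(x)$ is the minimum of the squared norms of its extensions to $\Lambda$, so it is superharmonic. Summing over the basis proves the claim.

As $k$ runs over $SO(2)$, the point $gkx$ runs over a circle centred at $x$ in the disc. The mean value inequality and the first paragraph give, for every $g$,
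$$\int\!\!\int_{SO(2)}\bigl[\operatorname{tr}R(gk,x)-\dim I-\log\det R(gk,x)\bigr]\,dk\,d\nu\le0.$$
The integrand is $\sum_j(\rho_j-1-\log\rho_j)$, where the $\rho_j>0$ are the eigenvalues of $R$. It is positive unless $R=\mathrm{Id}$. By Fubini's theorem and continuity in $g$, almost every $x$ satisfies $R(g,x)=\mathrm{Id}$ for all $g$. Thus $I$ is isometric. ∎

**Proof of Corollary C.** Let $F$ now denote the flat bundle of Theorem A, and let $\perp$ denote the symplectic orthogonal. By (1), $F^\perp$ is also the Hodge orthogonal of $F$. So $H=F\oplus F^\perp$ is a flat splitting.

If $D\subset F^\perp$ is a flat subbundle, then $D\cap D^\perp$ is flat and isotropic. By Lemma 4 it lies in $F\cap F^\perp=0$, so $D$ is symplectic. By Theorem A(c), this applies to $D=p(T_{\mathbb R}\mathcal N)$.

It also follows that every flat $D\subset F^\perp$ has the flat complement $D^\perp\cap F^\perp$ in $F^\perp$. So the monodromy representation on $F^\perp$ is semisimple. The monodromy on $F$ preserves an inner product, so it is semisimple too. A direct sum of semisimple representations is semisimple, which proves the second assertion. ∎
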